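\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\lc}{\mathord{\sqcap}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}
\newcommand{\DD}{\mathbb D}
\newcommand{\eps}{\varepsilon}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\nopagebreak\noindent\ignorespaces}
\title{Rank-Three Matroids with All Symmetric Powers\\ Are Representable}
\author{Claude}
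\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Anderson, the tropical linear space of a matroid is the
variety of a tropical ideal exactly when the matroid has symmetric powers of
all degrees. Matroids representable over a field have this property. We prove
the converse in rank three, which determines the Bergman fans of rank three
that are varieties of tropical ideals. We also prove that a matroid of any
rank with a second symmetric power satisfies Ingleton's inequality. This
extends Nakajima's theorem that the V\'amos matroid has no second symmetric
power. Finally, we deduce that almost no Bergman fan is the variety of a
tropical ideal.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Lov\'asz and Mason~\cite{Lovasz,Mason} proposed symmetric powers of matroids
as a combinatorial model for products of linear forms. A matroid that is
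representable over a field has symmetric powers of all degrees, given by the
products of the representing vectors. Whether the converse holds is a question
about the tropical ideals of Maclagan and Rinc\'on~\cite{MR}. Write
$\operatorname{trop}(M)$ for the Bergman fan of a loopless matroid $M$, with
all weights equal to one. Anderson showed that this weighted fan is the variety
of a tropical ideal if and only if $M$ has symmetric powers of all degrees, and
that this property passes to minors~\cite[Theorems~1.4 and~1.5]{Anderson}.

The obstructions known to us concern particular matroids or families.
Mason~\cite{Mason} found a configuration without symmetric powers of large
degree. Draisma and Rinc\'on~\cite{DR} excluded the direct sum of any two
matroids that have no tensor product; by Las Vergnas~\cite{LV}, the V\'amos
matroid $V_8$ and $U_{2,3}$ are such a pair. Anderson~\cite{Anderson} showed
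that there are infinitely many excluded minors. Recently
Nakajima~\cite{Nakajima} answered a question of Anderson by proving that $V_8$
has no second symmetric power. Jackson and Tanigawa~\cite{JT} compare the
different definitions of symmetric powers. More is known for tensor products.
A matroid that has a tensor product with $U_{2,3}$ satisfies Ingleton's
inequality~\cite{Coupling}, and a connected matroid is representable over a
skew field if and only if such products can be iterated
indefinitely~\cite[Theorem~1.1]{Skew}. These results do not apply directly to
symmetric powers, in which the pairs $(e,f)$ and $(f,e)$ are identified.

Our main result is a complete classification in rank three. Fields are always
commutative.

\begin{theorem}\label{thm:main}
A loopless matroid of rank at most three has symmetric powers of all degrees if
and only if it is representable over a field.
\end{theorem}

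Together with Anderson's theorems, this gives the following.

\begin{corollary}\label{cor:tropical}
If $\operatorname{trop}(M)$ is the variety of a tropical ideal, then every
rank-three minor of $M$ is representable over a field. For $M$ of rank three,
$\operatorname{trop}(M)$ is the variety of a tropical ideal if and only if it is
the tropicalization of a linear space.
\end{corollary}

In particular, representability over a skew field is not enough, as the
non-Pappus matroid shows. Our second result holds in every rank and uses only
degree two.

\begin{theorem}\label{thm:ingleton}
A loopless matroid with a second symmetric power satisfies Ingleton's
inequality~\cite{Ingleton}: for all subsets $A,B,C,D$ of its ground set,
\begin{multline*}
\rho(A)+\rho(B)+\rho(A\cup B\cup C)+\rho(A\cup B\cup D)+\rho(C\cup D)\\
\le\rho(A\cup B)+\rho(A\cup C)+\rho(A\cup D)+\rho(B\cup C)+\rho(B\cup D).
\end{multline*}
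\end{theorem}

For the four pairs that make up $V_8$, the two sides are $16$ and $15$. Thus
Theorem~\ref{thm:ingleton} contains Nakajima's theorem. We also strengthen
Nelson's theorem~\cite{Nelson} that almost all matroids are nonrepresentable.

\begin{corollary}\label{cor:almost}
Among the loopless matroids $M$ on $\{1,\dots,n\}$, the proportion for which
$\operatorname{trop}(M)$ is the variety of a tropical ideal tends to zero as
$n\to\infty$.
\end{corollary}

We do not know whether Theorem~\ref{thm:main} holds in rank four or more. Our
proof depends on three-element circuits, which a nonrepresentable matroid of
higher rank need not have.

To prove the main theorem, we combine the symmetric powers into one matroid on
Laurent monomials. Paths of three-element circuits in this matroid behave like
wires carrying linear equations. From them we construct a skew field, in the
manner of the coordinatizations of von Staudt and von Neumann. Coefficients
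that belong to different lines of $M$ commute, and this allows us to replace
the skew field by a field.

Section~\ref{sec:preliminaries} fixes terminology.
Section~\ref{sec:ingleton} proves Theorem~\ref{thm:ingleton}.
Section~\ref{sec:main}, which is independent of Section~\ref{sec:ingleton},
proves Theorem~\ref{thm:main} and Corollary~\ref{cor:almost}.

\section{Matroid terminology and basic properties}\label{sec:preliminaries}

We follow Oxley~\cite{Oxley}, writing $\rho$ for rank and $\cl$ for closure.
The matroid $M$ is loopless and has a finite ground set $E$. Auxiliary matroids
may be countably infinite, and are then determined by their finite
restrictions. Repeated members of a family are treated as parallel elements.

We write $\rho(Y\mid Z)$ for the rank of $Y$ after contracting $Z$, and call
$Y$ \emph{independent over} $Z$ if it is independent after this contraction.
We say that $Y$ is \emph{skew} to $Z$ if the contraction does not change the
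restriction to $Y$. By the exchange property, if $x,y$ are independent over
$Z$, then
\begin{equation}\label{eq:meet}
\cl(Z\cup\{x\})\cap\cl(Z\cup\{y\})=\cl(Z).
\end{equation}
If $W_1\cup W_2$ is independent, then $W_2\setminus W_1$ is skew to $W_1$, so
\begin{equation}\label{eq:modular}
\rho(Y\mid W_2)=\rho(Y\mid W_1\cap W_2)\qquad(Y\subseteq\cl(W_1)).
\end{equation}

Let $\Sym^d(E)$ be the set of monomials of degree $d$ in the elements of $E$.
For sets $Y,Z$ of monomials, put $YZ=\{yz:y\in Y,\ z\in Z\}$.

\begin{definition}[{\cite[Definition~1.1]{Anderson}}]
Let $M$ have rank $r$. A \emph{$d$th symmetric power} of $M$ is a sequence of
matroids $N_j$ on $\Sym^j(E)$, $1\le j\le d$, such that $N_1=M$, the rank of
$N_d$ is $\binom{r+d-1}{d}$, and multiplication by any monomial of degree $d-j$
is an isomorphism from $N_j$ onto a restriction of $N_d$.
\end{definition}

If $e\in\cl_M(Y)$, then $me\in\cl(mY)$ for every monomial $m$ of degree less
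than $d$. Hence, for any basis $W$ of $M$, the set $\Sym^d(W)$ spans $N_d$, and
it is a basis by the rank condition. It follows that $\Sym^j(W)$ is a basis of
$N_j$ for all $j$. In particular, symmetric powers pass to lower degrees and to
restrictions of $M$.

\begin{definition}
A \emph{labelled graph} in a matroid is a graph whose vertices are elements of
the matroid, and in which each edge $xx'$ has a \emph{label} that forms a
three-element circuit with $x$ and $x'$. A cycle with independent vertices is
\emph{balanced} if its labels are dependent.
\end{definition}

The next facts are standard for frame matroids~\cite{Zaslavsky}. A \emph{theta
graph} consists of three internally disjoint paths with the same ends.

\begin{lemma}\label{lem:graph}
Labelled graphs have the following properties.
\begin{enumerate}
\item[(i)] Let $Z$ contain the roots of a rooted forest. If the other vertices
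are independent over $Z$, then so are the labels. Contracting the labels then
preserves the restriction to $Z$ and makes each vertex parallel to its root.
\item[(ii)] The labels of a balanced cycle form a circuit, which spans no vertex
of the cycle.
\item[(iii)] If two cycles of a theta graph with independent vertices are
balanced, then so is the third.
\end{enumerate}
\end{lemma}
\begin{proof}
In a finite rooted subforest, the labels and the nonroot vertices are equal in
number and span the same flat together with $Z$. This proves (i), and shows
that the labels of a path with independent vertices are independent. If the
labels of a connected graph span one vertex, they span every vertex. This gives
(ii). In (iii), with $n$ vertices, the $n+1$ labels contain two circuits. They
have rank less than $n$, so they span no vertex. The labels of an unbalanced
cycle, however, span its vertices.
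\end{proof}

\section{Second symmetric powers}\label{sec:ingleton}

Put $\lc(A,B\mid Y)=\rho(A\mid Y)+\rho(B\mid Y)-\rho(A\cup B\mid Y)$, and omit
$Y$ when it is empty. This quantity is nonnegative and is nondecreasing in $A$
and in $B$. The following lemma provides a common information for $A$ and $B$.
The derivation of Ingleton's inequality from a common information is
known; see~\cite{HRSV}.

\begin{lemma}\label{lem:common}
Suppose that $M$ has a second symmetric power $N$, and let $A,B\subseteq E$.
There is a nonincreasing function $h:2^E\to\mathbb Z_{\ge0}$ such that
$\rho_M+h$ is nondecreasing and submodular, $h(A)=h(B)=0$, and
$h(\varnothing)\ge\lc(A,B)$.
\end{lemma}
\begin{proof}
We first note a consequence of all the conditions but the last. Applying
submodularity of $\rho_M+h$ to $A\cup Y$ and $B\cup Y$ gives
\begin{equation}\label{eq:hbound}
h(Y)\le\lc(A,B\mid Y).
\end{equation}

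Let $k=\lc(A,B)$, and choose $A'\supseteq A$ and $B'\supseteq B$ maximal subject
to $\lc(A',B')=k$. Then $A'$ and $B'$ are flats. Their union spans $M$, since an
element outside its closure could be added to $A'$. Moreover,
\begin{equation}\label{eq:zero}
\lc(A',B'\mid A)=\lc(A',B')-\lc(A,B')=0,
\end{equation}
and likewise $\lc(A',B'\mid B)=0$.

Suppose that $A'\cup B'=E$. Put $h(Y)=\lc(A',B'\mid Y)$, so that
\[
\rho_M(Y)+h(Y)=\rho_M(A'\cup Y)+\rho_M(B'\cup Y)-\rho_M(E).
\]
This function is nondecreasing and submodular. Adding $x\in A'$ to $Y$ changes
$h$ by $\rho_M(x\mid B'\cup Y)-\rho_M(x\mid Y)\le0$, and similarly for
$x\in B'$. By \eqref{eq:zero}, $h$ has the required properties.

Otherwise choose $m\in E\setminus(A'\cup B')$, and put
\[
J=A'B',\qquad h(Y)=\rho_N(J\mid mY)-\rho_N(J\mid mE).
\]
Then $h$ is nonnegative and nonincreasing, and $\rho_M(Y)+h(Y)$ differs from
$\rho_N(J\cup mY)$ by a constant. Take a basis of $M$ containing $m$ and a basis
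of $A'$. By \eqref{eq:modular}, $\rho_N(mE\mid A'E)=\rho_N(mE\mid mA')$. Since
$J\subseteq A'E$, this gives $h(A')=0$. Similarly $h(B')=0$. Now
\eqref{eq:hbound} for $A',B'$ and \eqref{eq:zero} give $h(A)=h(B)=0$.

It remains to bound $h(\varnothing)$. Let $r$ and $R$ be the ranks of $M$ and
$N$, and let $\alpha,\beta$ be the coranks of $A',B'$, so that
$k=r-\alpha-\beta$. If $Y$ has corank $c$, counting basis monomials gives
$\rho_N(YE)=R-\binom{c+1}2$. The sets $(A'\cup\{m\})E$ and $(B'\cup\{m\})E$
both contain $J\cup mE$, and together they span $N$. Thus
\[
\rho_N(J\cup mE)\le R-\tbinom\alpha2-\tbinom\beta2.
\]
Choose $B_1\subseteq B'$ of size $\alpha$ and $A_1\subseteq A'$ of size $\beta$
such that $A'\cup B_1$ and $B'\cup A_1$ span $M$. The set
$J\cup A_1A_1\cup B_1B_1$ spans $A_1E$ and $B_1E$. It therefore spans
$A'(B'\cup A_1)$, hence $A'E$, and hence all of $N$. Thus
\[
\rho_N(J)\ge R-\tbinom{\alpha+1}2-\tbinom{\beta+1}2.
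\]
We conclude that $h(\varnothing)=r-\rho_N(mE\mid J)\ge r-\alpha-\beta=k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ingleton}]
Take $h$ from Lemma~\ref{lem:common}. Submodularity of $\rho_M+h$, applied to
$C$ and $D$, and \eqref{eq:hbound} give
\begin{align*}
\lc(A,B)\le h(\varnothing)&\le\lc(C,D)+h(C)+h(D)\\
&\le\lc(C,D)+\lc(A,B\mid C)+\lc(A,B\mid D).
\end{align*}
Expanding the terms gives Ingleton's inequality.
\end{proof}

\section{Proof of the main result}\label{sec:main}

\subsection{A minimal counterexample and product notation}

Only the ``only if'' part of Theorem~\ref{thm:main} needs a proof. Suppose that
$M$ is a counterexample with $|E|$ minimal. Then $M$ is simple and has rank
three. A \emph{line} will mean a rank-two flat with at least three elements.

Every element $e$ lies on at least two lines. Otherwise we could represent
$M\setminus e$ over an infinite field and add $e$ as a generic point of the
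plane or of its only line. Fix a line $L$, and let $\cK$ be the set of all other
lines. Then
\begin{equation}\label{eq:room}
|E\setminus L|\ge4,\qquad |E\setminus L|\ge|K|\quad(K\in\cK).
\end{equation}
Indeed, each element of $L$ is collinear with a pair in $E\setminus L$, and these
pairs are distinct. So $|E\setminus L|\le3$ would force $M\cong M(K_4)$, which
is representable. Also, a second line through an element of $K\setminus L$
contains an element outside $K\cup L$, which gives the other inequality.

By K\"onig's lemma, there is an infinite sequence $N_1,N_2,\ldots$ whose
initial segments are all symmetric powers of $M$. Let $G$ be the group of
Laurent monomials of degree zero in $E$. For finite $X\subseteq G$, put
$\rho(X)=\rho_{N_d}(mX)$, where $m$ is a monomial of degree $d\ge1$ that clears
the denominators. This does not depend on $m$. It defines a simple matroid
$\cN$ on $G$ that is invariant under multiplication by $G$.

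Choose distinct $a,b,c\in L$, and two further elements $a_1,a_2$ on another line
through $a$. Put
\[
s=b/a,\qquad t=a_1/a,\qquad u=a_2/a.
\]
For a flat $F$, let $\nu_F(m)$ be the total exponent of the elements of $F$ in
$m$, and write $\nu_e$ for $\nu_{\{e\}}$. Since $\{a,b,a_1\}$ is a basis, the
monomials $s^it^j$ are independent. For every finite nonempty $X\subseteq G$
there are $m\in G$ and $d\ge0$ with
\begin{equation}\label{eq:box}
X\subseteq\cl\{ms^it^j:0\le i,j\le d\},\qquad
\nu_e(m)=\min_{x\in X}\nu_e(x)\quad(e\ne a).
\end{equation}
To see this, take the greatest common divisor of $X$, which has some degree
$-d$, and multiply it by $a^d$.

\begin{definition}
A \emph{step} is a triple $g=(e,f,z)$ of distinct elements of a line in $\cK$.
Put $\bar g=f/e$. For each $m\in G$, the step $g$ defines an edge from $m$ to
$m\bar g$ with label $mz/e$. The step $(f,e,z)$ traverses this edge backwards.
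Let $\Gamma$ be the free group generated by the steps, with the identifications
$(f,e,z)=(e,f,z)^{-1}$. Let $\Lambda$ and $\Gamma_0$ be the image and the kernel
of the homomorphism $\Gamma\to G$, $\gamma\mapsto\bar\gamma$.
\end{definition}

A word in the steps, read from left to right, describes a walk from any given
vertex. Put $\tau=(a,a_1,a_2)$ and $\upsilon=(a,a_2,a_1)$, so that $\bar\tau=t$
and $\bar\upsilon=u$.

We regard $ms^k$ as the \emph{position} $m$ at \emph{time} $k$. To \emph{wait}
at $m$ is to follow the edges from $ms^k$ to $ms^{k+1}$, with labels $ms^kc/a$.
These are the edges defined by the triple $(a,b,c)$, which is not a step.

\subsection{Rank lemmas}

\begin{lemma}\label{lem:order}
Let $F$ be a flat, $W$ a basis of $M$ containing a basis of $F$, and $G_W$ the
group of elements of $G$ that involve only $W$. For $m\in G$ and
$k\in\mathbb Z$, the set $\{x\in mG_W:\nu_F(x)<k\}$ is independent over
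$\{x\in G:\nu_F(x)\ge k\}$.
\end{lemma}
\begin{proof}
We may assume that $m=1$. Let $J(d,k)$ be the set of monomials of degree $d$
with $\nu_F\ge k$. If a basis $W'$ contains a basis of $F$, then $J(d,k)$ is
spanned by $J(d,k)\cap\Sym^d(W')$. Every $e\in E$ belongs to such a basis, so
\eqref{eq:modular} gives
\[
\rho\bigl(eY\mid J(d+1,k+\nu_F(e))\bigr)=\rho\bigl(Y\mid J(d,k)\bigr)
\qquad(Y\subseteq\Sym^d(E)).
\]
Take finite subsets $X$ and $Z$ of the two sets in the statement. Clear the
denominators of $X$ with a monomial $w$ in $W$, of degree $d$. Then $wX$ is
independent over $J(d,k+\nu_F(w))$, because $\Sym^d(W)$ is independent. By the
displayed identity, this persists when we multiply further to clear the
denominators of $Z$.
\end{proof}

\begin{lemma}\label{lem:square}
Let $(e,f,z)$ and $(e',f',z')$ be triples of distinct collinear elements. The
labels of the square with vertices $m$, $mf/e$, $mff'/(ee')$, $mf'/e'$ have rank
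at most three. If the triples lie on different lines, then the vertices are
independent, so the square is balanced.
\end{lemma}
\begin{proof}
Each pair of opposite labels spans $mzz'/(ee')$, which proves the first
assertion. For the second, we may assume by symmetry that $W=\{e,e',f'\}$ is a
basis. Lemma~\ref{lem:order}, with $F=\{e\}$, shows that $mf/e$ and
$mff'/(ee')$ are independent over the other two vertices.
\end{proof}

\begin{definition}
A finite set $A\subseteq G$ is \emph{free} if the family
$(xs^k)_{x\in A,\,k\in\mathbb Z}$ is independent.
\end{definition}

\begin{lemma}\label{lem:peel}
Let $F=L$ or $F=\{\ell\}$ with $\ell\notin L$. Suppose that $x$ is the unique
element of $A$ minimizing $\nu_F$. If $A\setminus\{x\}$ is free, then $A$ is
free.
\end{lemma}
\begin{proof}
We have $\nu_F(s)=0$. Apply Lemma~\ref{lem:order} to a basis
$W=\{a,b,\ell\}$. It shows that the elements $xs^k$ are independent over all
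monomials with larger $\nu_F$.
\end{proof}

In this situation we say that $x$ is \emph{removed by} $\nu_F$. The two ends of
the edge defined by a step $(e,f,z)$ form a free set, since $e$ or $f$ lies
outside $L$.

The next lemma allows the free set to change slowly with time. Its proof adapts
the argument for Pinsker's formula in entropy theory.

\begin{lemma}\label{lem:spacing}
For every finite $\cB\subseteq G$ there is an integer $T$ with the following
property. Let $\Omega\subseteq\cB\times\mathbb Z$. Suppose that the positions
occurring in $\Omega$ during any $T$ consecutive times form a free set. Then the
family $(xs^k)_{(x,k)\in\Omega}$ is independent.
\end{lemma}
\begin{proof}
Write $A_J=\{xs^k:x\in A,\ k\in J\}$. Take $m,d$ as in \eqref{eq:box} for $\cB$,
and put $T=d(d+1)+1$. For a free set $A\subseteq\cB$, the numbers
\[
c_n=\rho\bigl(A\mid A_{[1,\infty)}\cup\cB_{[n,\infty)}\bigr)\le|A|
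\]
are nondecreasing in $n$. The sets $A_{[0,T)}$ and $\cB_{[T,\infty)}$ are
spanned by two sets of monomials $ms^it^j$ with $d(d+1)$ common elements. Adding
the layers of $A_{[0,T)}$ in decreasing order of time, we obtain
\[
c_1+\dots+c_T=\rho\bigl(A_{[0,T)}\mid\cB_{[T,\infty)}\bigr)\ge T|A|-d(d+1).
\]
Hence $c_T=|A|$. Apply this to the set $A$ of positions occurring during
$[k,k+T)$. It shows that the members of the family at time $k$ are independent
over all later members. As $k$ is arbitrary, the family is independent.
\end{proof}

\subsection{An auxiliary matroid}

We now build a matroid in which the same linear equation can be imposed on any
variables. We attach to it the finite parts of $\cN$ that we wish to examine.

\begin{definition}
A \emph{source} is a finite set $X\subseteq G$ with a set
$X_0\subseteq X\cap\Lambda$ of \emph{exits}, for which there are distinct
elements $\ell_x\in E\setminus L$, $x\in X_0$, such that $x$ minimizes
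$\nu_{\ell_x}$ on $X$. The minimum need not be unique. A \emph{passage} is a path
of steps between two different exits whose vertices and labels lie in $X$ and
whose vertex set is free.
\end{definition}

Let $g_0=g_1=1$, and let $g_2,\dots,g_q$ be all the steps. The elements
$\lambda_p=g_p\tau^{10p}$, $0\le p\le q$, generate $\Gamma$. Put
\[
I=\{0,\dots,q\}\times\mathbb N,\qquad I_0=\{0,\dots,q\}\times2\mathbb N.
\]
Fix finitely many sources. For each exit $x$, choose $\pi_x\in\Gamma$ with
$\bar\pi_x=x$ and an index $i(x)\in I_0$, with different indices for different
exits.

In the next lemma, $v_i$, $[i,\gamma,j]$ and $[i;j,k]$ play the roles of vectors
$\eps_i$, $\eps_i-\gamma\eps_j$ and $\eps_i-\eps_j-\eps_k$. The indices
$i,j,k\in I$ are distinct, and $\gamma,\delta$ range over $\Gamma_0$.

\begin{lemma}\label{lem:network}
There is a matroid $P$ containing elements $v_i$, $[i,\gamma,j]$, $[i;j,k]$ and,
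for each source, a copy of $\cN|_X$ and elements $y_x$, $x\in X_0$, with the
following properties.
\begin{enumerate}
\item[(P1)] The $v_i$ are independent, and $\{v_i,v_j,[i,\gamma,j]\}$ is a
circuit.
\item[(P2)] The elements $[i,\gamma,j]$ and $[j,\gamma^{-1},i]$ are parallel,
and $\{[i,\gamma,j],[j,\delta,k],[i,\gamma\delta,k]\}$ is a circuit.
\item[(P3)] We have $[i;j,k]\in\cl\{v_i,v_j,v_k\}$,
$[i,1,j]\in\cl\{[i;j,k],v_k\}$, and $[i,1,k]\in\cl\{[i;j,k],v_j\}$.
\item[(P4)] The rank of a finite set of elements $v_i$, $[i,\gamma,j]$,
$[i;j,k]$ with indices in $\{0\}\times\mathbb N$ is unchanged when every $(0,n)$
is replaced by $(p,n)$ and every $\gamma$ by $\lambda_p\gamma\lambda_p^{-1}$.
\item[(P5)] Each copy of a source is skew to $\{v_i:i\in I\}$, and
$\{x,v_{i(x)},y_x\}$ is a circuit. If $\omega$ is the word of a passage from $x$
to $x'$, then $[i(x),\pi_x\omega\pi_{x'}^{-1},i(x')]$ is spanned by $y_x$,
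$y_{x'}$ and the labels of the passage.
\end{enumerate}
\end{lemma}
\begin{proof}
These are conditions on ranks of finite sets. By compactness, it suffices to
satisfy any finite number of them. We therefore use only finitely many indices,
and a finite set of elements $\gamma$ that is closed under inverses and contains
all those needed below. We find the required elements in a contraction of $\cN$.

To produce $[i;j,k]$ we add an \emph{auxiliary source} $X=X_0=\{1,t,u\}$. This is
a source by \eqref{eq:room}. Its words $\pi_x$ are $1,\tau,\upsilon$, its indices
are $i,j,k$, and we use only its two passages $\tau,\upsilon$ starting at $1$. We
also allow its translate by $\bar\lambda_p$, with the words $\lambda_p\pi_x$.

\step{Step 1: Routes.}
Let $H$ and $H'$ be large integers. For each exit $x$, choose a step $\kappa_x$
with first entry $\ell_x$, using the same choices for translated sources. Put
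\[
\sigma_{(p,n)}=\lambda_p\upsilon^3\tau^{H+10(q+1)n}\upsilon^{-3},
\qquad \sigma_x=\pi_x\kappa_x^{H'}.
\]
We call $\bar\sigma_i$ a \emph{station} and $\bar\sigma_x$ a \emph{terminal}. The
path $\kappa_x^{H'}$ from $x$ to $\bar\sigma_x$ is the \emph{leg} of $x$. Each
station has the form $\bar g_pt^\eta$, where the \emph{heights} $\eta\ge H$ of
different stations differ by at least ten.

The \emph{routes} are the reduced walks $\sigma_i^{-1}\gamma\sigma_j$ from
$\bar\sigma_i$ to $\bar\sigma_j$, the reduced walks $\sigma_x^{-1}\sigma_{i(x)}$
from $\bar\sigma_x$ to $\bar\sigma_{i(x)}$, and their reverses. An edge of a route
is of one of four kinds. It lies in a finite set independent of $H$ and $H'$, or
lies on a leg, or joins $\bar g_pu^3t^j$ to $\bar g_pu^3t^{j+1}$ with $j\ge0$, or
joins two of the positions $\bar\sigma_iu^n$ with $0\le n\le3$.

Choose first $H'$ and then $H$ sufficiently large. We claim the following for
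each source $X$.
\begin{enumerate}
\item[(a)] Consider a route between stations, or the route of an exit of $X$. The
ends of any of its edges, together with all stations and the terminals of $X$,
form a free set. No inner vertex of the route is a station or a terminal of $X$.
\item[(b)] Let $A$ be the vertex set of a passage, or the set
$\{m,mt,\dots,mt^d\}$ from \eqref{eq:box}. Then $A$, the stations, and the
vertices of the legs of $X$ other than the exits together form a free set.
\end{enumerate}
For (a), note that $\nu_{\ell_x}$ decreases strictly along the leg of $x$. On all
other positions concerned, it has a lower bound independent of $H$ and $H'$. So
each terminal $\bar\sigma_x$ is removed by $\nu_{\ell_x}$. For an edge of the
first two kinds, the stations are then removed by $\nu_L$, in decreasing order of
height.

For an edge of the third kind, remove the stations with $\eta\le j-3$ by
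$\nu_{a_1}$, in increasing order of height. Remove those with $\eta\ge j+7$ by
$\nu_L$, in decreasing order. At most one station remains. It is removed by
$\nu_{a_2}$, which is at most one on stations and at least two on the ends of the
edge. For an edge of the fourth kind, remove all stations except $\bar\sigma_i$
in the same way. The remaining positions have distinct values of $\nu_{a_2}$.

These comparisons also show that each station or terminal meets only one of the
edges concerned. A reduced walk therefore cannot pass through it. This proves
(a). For (b), remove the stations by $\nu_L$. Then remove the leg of each $x$ by
$\nu_{\ell_x}$, starting at its terminal. This is possible by the definition of a
source, and it leaves the free set $A$.

\step{Step 2: A labelled graph in $\cN$.}
Let $\cB$ be the set of all positions used in Step~1, and take $T$ from
Lemma~\ref{lem:spacing}. Give each station a \emph{rail}, namely the waiting path
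through all times. Give the sources disjoint intervals of time. At the first time
of its interval, place a copy of the source and its legs. Give each of its
terminals a rail for the duration of the interval.

A \emph{wire} for a route traverses its edges at increasing times and waits in
between. It joins two rails. Outside the intervals of the sources, run three
times through the list of routes between stations, placing a wire for each.
Inside the interval of a source, do the same for the list consisting of the
routes of its exits, the routes
$\sigma_{i(x)}^{-1}\pi_x\omega\pi_{x'}^{-1}\sigma_{i(x')}$ for its passages, and
their reverses.

For each required instance of (P4), add a \emph{block} consisting of a wire for
each element $[i,\gamma,j]$ involved, and an auxiliary source with its wires for
each element $[i;j,k]$ involved. At a later time, add the translate of the whole
block by $\bar\lambda_p$. Since $\sigma_{(p,n)}=\lambda_p\sigma_{(0,n)}$, this is
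a block for the corresponding elements in (P4).

We let the wires occupy disjoint intervals of time, none of which contains an
endpoint of the interval of a source. These endpoints, and the times at which
wires traverse edges of their routes, are kept more than $T+d$ apart. Here $d$ is
the largest of the numbers given by \eqref{eq:box} for the sources.

Replace each copy of a source by its spanning set from \eqref{eq:box}. By (a),
(b) and Lemma~\ref{lem:spacing}, the resulting family of vertices is independent.
Thus the copies of the sources form a direct sum, and all other vertices are
independent over their union.

\step{Step 3: Cycles with trivial word are balanced.}
Consider a closed walk in $\cB$ from a position $m_0$ that does not visit $m_0$
in between and whose word is $1$ in $\Gamma$. Suppose that it is divided into
paths, each of which forms a free set together with $m_0$. Traverse each path at
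a single time, with these times increasing and more than $T$ apart, and wait in
between. Close the resulting path with the waiting path at $m_0$. The cycle so
obtained has independent vertices by Lemma~\ref{lem:spacing}. We show by induction
on the length of the walk that it is balanced.

Since $\Gamma$ is free, the walk goes from some $m$ to some $m'$ at a time $k$,
and returns along the same edge at its next step, at a time $k'>k$. The set
$\{m,m'\}$ is free. Hence the ladder with these two positions and the times
$k,\dots,k'$ has independent vertices. Its squares are balanced by
Lemma~\ref{lem:square}, so its boundary is balanced by
Lemma~\ref{lem:graph}(iii). If $m=m_0$, this boundary is our cycle.

Otherwise, add to our cycle the waiting path at $m$ from time $k$ to time $k'$.
The result is a theta graph, and its vertices are independent by
Lemma~\ref{lem:spacing}. Its other two cycles are the boundary of the ladder and
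the cycle of the walk with the two steps deleted. Both are balanced, so
Lemma~\ref{lem:graph}(iii) completes the induction.

\step{Step 4: Contraction.}
Contract the labels of all rails, of all legs, and of all edges but one in each
wire. These edges form a forest. Each component contains either the rail of one
station or one exit, and we root it on that rail or at that exit. By
Lemma~\ref{lem:graph}(i), the roots on the rails give independent elements $v_i$,
and the copies of the sources are unchanged and skew to them. Let
$[i,\gamma,j]$ be the remaining label of a wire for
$\sigma_i^{-1}\gamma\sigma_j$. Let $y_x$ be the remaining label of a wire for the
route of $x$. This gives (P1) and the first part of (P5).

By (a), Step~3 applies to two wires with opposite routes, joined along rails.
Their remaining labels are therefore parallel. In particular, the choice of wires
does not matter. Step~3 also applies to three successive wires for
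$[i,\gamma,j]$, $[j,\delta,k]$ and $[k,(\gamma\delta)^{-1},i]$. This proves (P2).

Let $\omega$ be a passage from $x$ to $x'$, and put
$\gamma=\pi_x\omega\pi_{x'}^{-1}$. At the first time of the source, go from
$\bar\sigma_x$ to $\bar\sigma_{x'}$ along the two legs and the passage. Then
follow three successive wires back to $\bar\sigma_x$, through
$\bar\sigma_{i(x')}$ and $\bar\sigma_{i(x)}$. The word is
\[
(\sigma_x^{-1}\gamma\sigma_{x'})(\sigma_{x'}^{-1}\sigma_{i(x')})
(\sigma_{i(x')}^{-1}\gamma^{-1}\sigma_{i(x)})(\sigma_{i(x)}^{-1}\sigma_x)=1.
\]
By (a), (b) and Step~3, the cycle is balanced. Its labels form a circuit, which
proves (P5).

In each auxiliary source, now contract $y_t$ and $y_u$ as well, and put
$[i;j,k]=y_1$; treat translated sources likewise. By Lemma~\ref{lem:graph}(i),
this changes no rank in the span of the $v_i$ and the other sources. It makes $t$
and $u$ parallel to $v_j$ and $v_k$. The passages $\tau$ and $\upsilon$ have
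labels $u$ and $t$, so (P5) for this source gives (P3). By (P3), $[i;j,k]$ lies in
the two distinct rank-two flats $\cl\{[i,1,j],v_k\}$ and $\cl\{[i,1,k],v_j\}$.
Thus different auxiliary sources give parallel elements.

Finally, consider a block. The rank of its elements can be computed by
contracting only labels in the block and on the rails of its stations. Indeed, by
Lemma~\ref{lem:graph}(i), the other contractions have no effect on it. The same
holds for the translated block. Hence (P4) follows from the invariance of $\cN$.
\end{proof}

\subsection{Construction of a skew field}

We use the following theorem of Malcolmson~\cite{Malcolmson}, which builds on work
of Cohn; see also~\cite[Chapter~7]{Schofield}. Let $\rk$ assign a nonnegative
integer to each matrix over a ring $R$, with $\rk(0)=0$, $\rk(1)=1$, and
\[
\rk(AB)\le\min\{\rk A,\rk B\},\qquad
\rk\begin{pmatrix}A&C\\0&B\end{pmatrix}\ge
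\rk\begin{pmatrix}A&0\\0&B\end{pmatrix}=\rk A+\rk B.
\]
Then $\rk$ is induced by a homomorphism from $R$ to a skew field generated by the
image of $R$. This skew field is unique up to a unique isomorphism over $R$.

Let $R=\mathbb Z\Gamma_0$, and let $\mathcal F$ be the free left $R$-module with
basis $(\eps_i)_{i\in I_0}$.

\begin{lemma}\label{lem:linear}
There are a homomorphism from $R$ to a skew field $\DD_0$ generated by its image,
a set $\Delta$ of elements of $P$, and a map $\varphi\mapsto\langle\varphi\rangle$
from $\mathcal F$ to $P$, with the following properties.
\begin{enumerate}
\item[(i)] For each source $X$, the set $\Delta$ is independent over
$X\cup\{v_i:i\in I_0\}$.
\item[(ii)] In $P/\Delta$, the elements $v_i$, $[i,\gamma,j]$, $[i;j,k]$ with
indices in $I_0$ are parallel to $\langle\eps_i\rangle$,
$\langle\eps_i-\gamma\eps_j\rangle$, $\langle\eps_i-\eps_j-\eps_k\rangle$,
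respectively.
\item[(iii)] In $P/\Delta$, the rank of
$\langle\varphi_1\rangle,\dots,\langle\varphi_n\rangle$ is the rank of
$\varphi_1,\dots,\varphi_n$ over $\DD_0$.
\end{enumerate}
Here the elements of $\Delta$ are kept as loops of $P/\Delta$.
\end{lemma}
\begin{proof}
Given a flat $C$ of $P$, say that the equation $i=0$, $i=\gamma j$, or $i=j+k$
\emph{holds} if $v_i$, $[i,\gamma,j]$, or $[i;j,k]$ belongs to $C$. Write
$i\approx j$ if the two indices coincide or $[i,1,j]\in C$. By (P2), this is an
equivalence relation. By (P3) and exchange, $i=j+k$ is equivalent to $i\approx j$
when $k=0$ holds, and to $i\approx k$ when $j=0$ holds. Also,
$\{v_i,v_j,v_k,[i;j,k]\}$ is a circuit.

A \emph{definition} of an index $i$ in terms of other indices is one of the
elements $v_i$, $[i,\gamma,j]$, $[i;j,k]$, $[j;i,k]$. It is parallel to $v_i$
after the elements $v_j,v_k$ of those other indices are contracted. Let $\Phi$ be
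a list of definitions, each of a new index in terms of some input indices and the
indices defined earlier. Then the inputs remain independent over $\Phi$. By
\eqref{eq:meet}, we obtain the following rule.
\begin{quote}
An equation follows from $\Phi$ if, for each of two different inputs, it follows
from $\Phi$ when that input is set equal to zero.
\end{quote}

The rule shows that $i=j+k$ and $i'=j+k$ imply $i\approx i'$. For six distinct
indices, it shows that $i=j+k$, $i'\approx i$, $j'\approx j$ and $k'\approx k$
imply $i'=j'+k'$. In both cases the inputs are $j$ and $k$. Defining unused
indices creates no implications among the others, so we may always pass through
new equivalent copies of the indices. Hence the relation $i=j+k$ depends only on
equivalence classes, and the classes of $j$ and $k$ determine that of $i$.
Similarly, by (P2), the relation $i=\gamma j$ depends only on classes, and the
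class of $j$ determines that of $i$. Now consider the identities
\[
x+y=y+x,\qquad (x+y)+z=x+(y+z),\qquad \gamma(x+y)=\gamma x+\gamma y,
\]
with distinct indices for the variables and the intermediate results. Each
follows from what we have proved when any one variable is zero. By the rule, each
holds in general.

Enumerate $I\setminus I_0$. Give each of its members a definition in terms of
$I_0$ and the earlier members, in such a way that every possible right-hand side
$0$, $\gamma j$, $j+k$, $j-k$ is used infinitely often. Let $\Delta$ be the set of
these definitions. Then (i) follows from (P1) and (P5).

For every flat $C\supseteq\Delta$, all equivalence classes are infinite and all
operations are defined. By (P1), (P2) and the identities above, the classes form a
left $R$-module $U_C$. An equation holds exactly when it is true in $U_C$, and the
natural map $U_{\cl\Delta}\to U_C$ is a homomorphism. Map $\mathcal F$ to
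$U_{\cl\Delta}$ by sending $\eps_i$ to the class of $i$. Put
$\langle\varphi\rangle=v_j$, where $j$ represents the image of $\varphi$. The
elements compared in (ii) lie in the same flats $C\supseteq\Delta$, which proves
(ii). Moreover, $\{\varphi:\langle\varphi\rangle\in C\}$ is a submodule of
$\mathcal F$. So in $P/\Delta$, linear combinations lie in the closure.

We now work in $P/\Delta$ and omit the brackets. Let $A$ be a matrix over $R$,
$\boldsymbol\eps$ a column of distinct basis elements, and $\boldsymbol\varphi$ a
column of elements of $\mathcal F$ that do not involve them. The entries of
$\boldsymbol\eps-\boldsymbol\varphi$ are independent over the other basis
elements, since together with these they span $\boldsymbol\eps$. Therefore
\[
\rho(A\boldsymbol\varphi)
=\rho(A\boldsymbol\varphi\mid\boldsymbol\eps-\boldsymbol\varphi)
=\rho(A\boldsymbol\eps\mid\boldsymbol\eps-\boldsymbol\varphi)
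\le\rho(A\boldsymbol\eps).
\]
It follows that $\rk A:=\rho(A\boldsymbol\eps)$ does not depend on
$\boldsymbol\eps$, and that $\rk(AB)\le\rk A$. The inequality $\rk(AB)\le\rk B$
holds because linear combinations lie in the closure. Disjoint columns
$\boldsymbol\eps,\boldsymbol\eps'$ are skew, which gives additivity for block
diagonal matrices, and also
\[
\rho(A\boldsymbol\eps+C\boldsymbol\eps',B\boldsymbol\eps')
\ge\rho(B\boldsymbol\eps')
+\rho(A\boldsymbol\eps+C\boldsymbol\eps'\mid\boldsymbol\eps')=\rk B+\rk A.
\]
Since $\rk(0)=0$ and $\rk(1)=1$, Malcolmson's theorem gives $\DD_0$ and (iii).
\end{proof}

We next extend the coefficients from $\Gamma_0$ to $\Gamma$. Given a matrix $A$
over $R$, choose a finite list $\Phi$ of definitions with indices in
$\{0\}\times2\mathbb N$ that computes the entries of $A\boldsymbol\eps$. By
Lemma~\ref{lem:linear}, $\rk A$ is the rank in $P/\Phi$ of the elements $v_i$ that
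hold the results. Hence (P4) gives $\rk(\lambda_pA\lambda_p^{-1})=\rk A$.

The $\lambda_p$ generate $\Gamma$. By the uniqueness in Malcolmson's theorem, the
conjugation action of $\Gamma$ on $R$ extends to $\DD_0$, and each element of
$\Gamma_0$ acts by conjugation with its image. Thus
$\DD_0\otimes_R\mathbb Z\Gamma$ is a crossed product of $\DD_0$ with the finitely
generated free abelian group $\Lambda$. It is an iterated skew Laurent polynomial
ring, hence a Noetherian domain, and so it has a skew field of fractions $\DD$.
From now on, we use the same symbol for an element of $\Gamma$ and its image in
$\DD^\times$.

\begin{definition}
For a source $X$, consider the left $\DD$-vector space with basis
$(w_x)_{x\in X_0}$. A \emph{form} is a vector $\sum_j\pm\omega_jw_{x_j}$, with
$\omega_j\in\Gamma$, such that $x_j/\bar\omega_j$ does not depend on $j$.
\end{definition}

\begin{lemma}\label{lem:forms}
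For each of the fixed sources, there is a matroid $Q$ on $X$ and the forms that
extends $\cN|_X$ and has the following properties.
\begin{enumerate}
\item[(Q1)] The form $w_x$ is parallel to $x$.
\item[(Q2)] A form that is a $\DD$-linear combination of other forms lies in their
closure.
\item[(Q3)] If $\omega$ is a passage from $x$ to $x'$, then its labels span
$w_x-\omega w_{x'}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Identify $w_x$ with $\pi_x^{-1}\eps_{i(x)}$. Multiplying a form on the left by an
element $\pi\in\Gamma$ with $\bar\pi=x_j/\bar\omega_j$ gives the image of some
$\varphi\in\mathcal F$. Represent the form by $\langle\varphi\rangle$ in the
contraction of $P$ by $\Delta\cup\{y_x:x\in X_0\}$. By
Lemmas~\ref{lem:linear}(i) and~\ref{lem:graph}(i), this contraction preserves
$\cN|_X$ and gives (Q1). Property (Q2) follows from Lemma~\ref{lem:linear}(iii).
Property (Q3) follows from (P5) and Lemma~\ref{lem:linear}(ii).
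\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We apply Lemma~\ref{lem:forms} to the finitely many sources that appear below, and
construct a representation of $M$ over a field.

\step{Step 1: Commutation relations in $\DD$.}
Let $g=(e,f,z)$ and $g'=(e',f',z')$ be steps on different lines. Let $X$ consist
of the vertices and labels of their square at $m=1$, with the vertices as exits.
After multiplication by $ee'$, all elements of $X$ are quadratic monomials. It
suffices to assign to the vertices distinct elements of $E\setminus L$ that do not
divide them. One vertex has at most two variables, two vertices share at most one,
and the four share none. So Hall's theorem and \eqref{eq:room} show that $X$ is a
source.

If $gg'\ne g'g$, then the four forms given by (Q3) for the edges span all the
vectors $w_x$. By (Q1) and (Q2), the labels would span the vertices, contrary to
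Lemma~\ref{lem:square}. Hence
\begin{equation}\label{eq:commute}
gg'=g'g\qquad\text{for steps on different lines.}
\end{equation}

Now let $e,f,h,z$ be distinct elements of a line in $\cK$. Consider the triangle
with vertices $ef,eh,fh$ and labels $ez,fz,hz$, all divided by $ef$. Its vertices
are independent by Lemma~\ref{lem:order} with $F=\{h\}$, and its labels have rank
two. The same argument gives
\begin{equation}\label{eq:triangle}
(f,h,z)(e,f,z)=(e,h,z).
\end{equation}

\step{Step 2: A representation of each line in $\cK$.}
Let $K\in\cK$ and $e_0\in K$. By \eqref{eq:room}, there are distinct
$\ell_e\in E\setminus L$ with $\ell_e\ne e$ for $e\in K$. So $X=X_0=K/e_0$ is a
source. We omit the factor $1/e_0$. By (Q1)--(Q3), each form
\begin{equation}\label{eq:relation}
w_e-(e,f,z)w_f-(e,z,f)w_z
\end{equation}
lies in both $\cl(z)$ and $\cl(f)$, and so is a loop of $Q$. Let $V_K$ be the
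quotient of $\DD^K$ by these forms, and let $w_e^K$ be the image of $w_e$. Any two
of the $w_e^K$ span $V_K$. By (Q1) and (Q2), they form a basis.

Computing modulo $w_z^K$ gives $(e,f,z)(f,h,z)=(e,h,z)$. Together with
\eqref{eq:triangle}, this shows that steps with the same second and third entries
commute. Fix distinct $z,z'\in K$ and write
$w_e^K=\alpha_ew_{z'}^K+\beta_ew_z^K$. For $e\ne z,z'$ we have
$\alpha_e=(e,z',z)$ and $\beta_e=(e,z,z')$. We claim that, for all $e,f\in K$,
\begin{equation}\label{eq:manin}
\alpha_e\alpha_f=\alpha_f\alpha_e,\qquad \beta_e\beta_f=\beta_f\beta_e,\qquad
\alpha_e\beta_f-\alpha_f\beta_e=\beta_f\alpha_e-\beta_e\alpha_f.
\end{equation}
The first two equalities have just been proved. The third is trivial unless
$e,f,z,z'$ are distinct. In that case, computing modulo $w_e^K$ gives
\[
g:=(f,z,e)=\beta_f-\alpha_f\alpha_e^{-1}\beta_e,\qquad
(z',z,e)=-\alpha_e^{-1}\beta_e.
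\]
These steps commute, so $\alpha_eg=\beta_eg\beta_e^{-1}\alpha_e$. This is the
third equality.

\step{Step 3: The representations of the lines are compatible with $M$.}
Let $V$ be the quotient of $\bigoplus_{K\in\cK}V_K$ by all differences
$w_e^K-w_e^{K'}$. Every $e\in E$ determines a vector in $V$. Let $\widetilde M$ be
the matroid of these vectors. Each $K\in\cK$ has rank at most two in
$\widetilde M$. We prove that
\begin{equation}\label{eq:quotient}
\cl_{\widetilde M}(Y)\subseteq\cl_M(Y)\qquad(Y\subseteq E).
\end{equation}

The space $V$ is a direct sum over the connected components of the hypergraph
$(E,\cK)$. So it suffices to treat one component $E'$. Choose $e_0\in E'$, and put
\[
X=\{ff'/(ee_0):f,f'\in E,\ e\in L\},\qquad X_0=\{f/e_0:f\in E'\setminus L\}.
\]
Then $E/e_0\subseteq X$ and $X_0\subseteq\Lambda$. A permutation of $E\setminus L$
without fixed points shows that $X$ is a source. We again omit the factor $1/e_0$.
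Let $U$ be the span of the forms that are loops of $Q$.

Let $K\in\cK$ lie in $E'$. As in Step~2, the forms \eqref{eq:relation} with
$e,f,z\in K\setminus L$ belong to $U$. Hence there is a linear map
$V_K\to\DD^{X_0}/U$ that sends $w_f^K$ to $w_f$ for all $f\in K\setminus L$.
Suppose that $e\in K\cap L$, and choose distinct $f,f'\in K\setminus L$. The image
of $w_e^K$ is the class of the form
\[
\varphi=(e,f,f')\bigl(w_f-(f,f',e)w_{f'}\bigr).
\]
By (Q3), $\varphi\in\cl(e)$. It is not a loop, because $f$ and $f'$ are
independent. Thus $\varphi$ is parallel to $e$.

Suppose that $e$ also lies on another line $K'\in\cK$. Define $\varphi'$ in the
same way from $h,h'\in K'\setminus L$. We show that $\varphi-\varphi'\in U$. Modulo
$w_{f'}$ and $w_{h'}$, this form is a multiple of
\[
\psi=w_f-(f,e,f')(e,h,h')w_h.
\]
The square with vertices $f,e,h,fh/e$ is balanced, and its labels are
$f',h',hf'/e,fh'/e$. The path $f,\,fh/e,\,h$ is a passage, since $f$ is removed by
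$\nu_h$. Its word is $(e,h,h')(f,e,f')$. By (Q3) and \eqref{eq:commute}, the labels
of the square span $\psi$.

We also have $\psi\in\cl(E)$, a flat of rank three. If $\psi\notin\cl\{f',h'\}$,
then $\psi,f',h'$ would span the vertex $f$, contrary to
Lemma~\ref{lem:graph}(ii). Hence $\varphi-\varphi'$ lies in $\cl\{f',h'\}$, as well
as in $\cl(e)$. Since $e,f',h'$ are independent, it is a loop.

The maps on the spaces $V_K$ therefore induce a linear map on the summand of $V$
belonging to $E'$. It sends the vector of each $e\in E'$ to the class of a form
parallel to $e$. Now (Q2) gives \eqref{eq:quotient}.

\step{Step 4: The matroid $\widetilde M$ is representable over a field.}
Let $n=2|\cK|$. The coordinates of the vectors $w_e^K$ in $\bigoplus_KV_K=\DD^n$
are the rows of a block diagonal matrix $A$, with one block
$(\alpha_e^K,\beta_e^K)_{e\in K}$ for each $K$. We construct a matrix $A'$ of the
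same shape over a field such that, for every integer matrix $C$ with $n$ rows,
$CA$ is invertible if and only if $CA'$ is. The integer combinations of the rows of
$A$ and of $A'$ then define the same matroid of rank $n$. Since $\widetilde M$ is a
minor of this matroid, the assertion will follow.

By \eqref{eq:commute} and \eqref{eq:manin}, $A$ is a Manin matrix. We recall the
determinant of such matrices; see~\cite{CFR}. Write $CA=(c_{ij})$, and put
$\theta_j=\sum_ic_{ij}\xi_i$ in the exterior algebra on $\xi_1,\dots,\xi_n$, where
the $\xi_i$ commute with $\DD$. The relations just cited give $\theta_j^2=0$ and
$\theta_j\theta_k=-\theta_k\theta_j$. Define $\det(CA)$ by
$\theta_1\cdots\theta_n=\det(CA)\,\xi_1\cdots\xi_n$.

If $CA$ is singular, then $\sum_j\theta_jx_j=0$ with $x_j\in\DD$ and some
$x_k\ne0$. Multiplying on the left by $\prod_{j\ne k}\theta_j$ gives $\det(CA)=0$.
If $CA$ is invertible, then every $\xi_i$ is a right linear combination of the
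$\theta_j$. A nonzero product of fewer than $n$ of the $\theta_j$ has a nonzero
product with some $\xi_i$, and hence with a further $\theta_j$. So $\det(CA)\ne0$.

Put $\delta^K_{ef}=\alpha^K_e\beta^K_f-\alpha^K_f\beta^K_e$. Multiplying the
$\theta_j$ in pairs shows that $\det(CA)$ is a linear combination of products
$\prod_K\delta^K_{e_Kf_K}$, with integer coefficients that depend only on $C$. The
same formula gives the ordinary determinant when the entries commute.

Let $\Bbbk$ be the centre of the skew field generated by the entries of $A$. Let
$\DD_K$ be the skew field generated by $\Bbbk$ and the block of $K$. The $\DD_K$
commute with one another, so each has centre $\Bbbk$. A tensor product of central
simple algebras is simple, in any dimension. Hence multiplication embeds
$\bigotimes_K\DD_K$ in $\DD$, where the tensor product is over $\Bbbk$.

Let $\Bbbk_K$ be the field generated by $\Bbbk$ and the $\alpha_e^K$. Then
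$\bigotimes_K\Bbbk_K$ is a commutative domain, since it embeds in $\DD$. So the
polynomial ring $S=\bigotimes_K\Bbbk_K[x_K]$ is a domain. Choose an injective
$\Bbbk_K$-linear map $\phi_K$ from the left $\Bbbk_K$-span of the $\beta_e^K$ to
$\Bbbk_K[x_K]$. Let $A'$ have the blocks $(\alpha_e^K,\phi_K(\beta_e^K))$, over the
fraction field of $S$. The $2\times2$ minors of these blocks are
$\phi_K(\delta_{ef}^K)$. Thus the injective map $\bigotimes_K\phi_K$ sends
$\det(CA)$ to $\det(CA')$, and $A'$ has the required property.

\step{Step 5: The matroid $M$ is representable over a field.}
Represent $\widetilde M$ in a finite-dimensional space over an infinite field.
Choose generic linear functionals $\mu_1,\mu_2$, and a functional $\mu_3$ that is
generic among those vanishing on $L$. Send each $e\in E$ to
$(\mu_1(e),\mu_2(e),\mu_3(e))$. Every line of $M$, including $L$, has an image of
rank at most two. So all dependent triples of $M$ have dependent images.

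Let $W$ be a basis of $M$. By \eqref{eq:quotient}, $W$ is independent in
$\widetilde M$ and is not contained in $\cl_{\widetilde M}(L)$. Hence $\mu_3$ does
not vanish on all of $W$, and the image of $W$ is independent. We have represented
$M$ over a field, contrary to the choice of $M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:almost}]
Let $m(n,r)$ count the rank-$r$ matroids on $\{1,\dots,n\}$ that have symmetric
powers of all degrees after their loops are deleted. This class is closed under
contraction~\cite[Theorem~1.5]{Anderson}. Logarithms are to base two.

By Nelson~\cite[Theorem~2.1]{Nelson}, $N$ integer polynomials in $v$ variables, of
degree at most $d$ and with coefficients of absolute value at most $c$, have at most
$k$ zero-patterns over all fields together whenever
\[
k>\binom{Nd+v}{v}\bigl(\log(3k)+N\log(c(\mathrm eN)^d)\bigr).
\]
Apply this to the maximal minors of a $3\times n$ matrix. Together with
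Theorem~\ref{thm:main}, it gives $\log(1+m(n,3))=O(n\log n)$. For a class closed
under contraction, \cite[Lemma~2 and the following remark]{BPP} gives
\[
\frac{\log(1+m(n,r))}{\binom nr}\le
\frac{\log(1+m(n-r+3,3))}{\binom{n-r+3}3}\qquad(3\le r\le n).
\]
Put $b_n=\binom n{\lfloor n/2\rfloor}$. For $3\le r\le2n/3$ we obtain
$\log m(n,r)=O(b_nn^{-2}\log n)$. For all other $r$, the same estimate follows from
$\log m(n,r)\le\binom nr$. On the other hand, for large $n$ there are at least
$2^{b_n/(2n)}$ loopless matroids on $\{1,\dots,n\}$, by Knuth~\cite{Knuth}. The
corollary follows.
\end{proof}

\end{document}
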